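\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{con}{Conjecture}

\begin{document}

\title{Short proofs of Karasev's results on Makeev's conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karasev's theorem on inscribing a cyclic quadrangle into a smooth simple closed curve is proved directly, without putting the curve in general position. His counterexample to Makeev's conjecture about functions on $S^2$ is replaced by an explicit formula.
\end{abstract}

\maketitle

\section{Introduction}

In~\cite{kar} Karasev studied two conjectures of Makeev. The first one is a variant of Knaster's problem.

\begin{con}
\label{sphere}
For any four concyclic points of $S^2$, every continuous function $S^2\to\mathbb R$ is constant on some rotated copy of these points.
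\end{con}

This is true for a square~\cite{dys}, and more generally for a rectangle~\cite{liv}, inscribed in a great circle. Karasev disproved the general statement by modifying a quadratic form and a curve near the critical points of the form. In Section~\ref{example} we keep his quadrangles and his limit argument, but give the function by a formula. The verification then reduces to one sum of squares.

The second conjecture comes from~\cite{mak}. Here and below all similarities preserve orientation.

\begin{con}
\label{curve}
Any four concyclic points of the plane can be taken by a similarity into any given smooth simple closed curve.
\end{con}

Our main goal is a simpler proof of the following result, which is Theorem~1 of~\cite{kar}.

\begin{thm}[Karasev]
\label{main}
Suppose that $a,b,c,d$ are four distinct points of a circle and $C\subset\mathbb R^2$ is a smooth simple closed curve. Then at least one of the following is true:

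1) some similarity takes all of $a,b,c,d$ into $C$;

2) two different similarities take $a,b,c$ into $C$ and take $d$ to the same point.
\end{thm}

As in the restatement of this theorem in~\cite{mat}, a smooth curve is a regular curve of class $C^\infty$. The proof below needs only $C^2$.

Karasev's idea is that when three vertices of the quadrangle slide around $C$, the fourth one encloses the same area as $C$. A similar argument was found independently by Tao~\cite{tao}. Akopyan and Avvakumov~\cite{aa} and Matschke~\cite{mat} used the idea to prove Conjecture~\ref{curve} for convex curves, and Matschke also shortened the area computation. Greene and Lobb~\cite{gl} then proved Conjecture~\ref{curve} in full. Their result implies Theorem~\ref{main}, but it rests on the Polterovich--Viterbo theorem about the Maslov number of Lagrangian tori.

The elementary proof in~\cite{kar} perturbs $C$ so that the inscribed triangles form a manifold, finds a component of this manifold by an intersection index, shows that the component is periodic, compares the areas, and returns to $C$ by a limit. The last step is delicate, because the two similarities in the second alternative may merge.

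We also compare areas, and we finish with the same rotation argument, but we work with the given curve throughout. The equality of areas follows from the fact that two maps $C\times C\to\mathbb R^2$ have proportional Jacobians. This one-line identity is a pointwise form of Karasev's computation; compare the area lemma in~\cite{mat} and the Lagrangian tori in~\cite{gl}. It applies to a loop of triangles that is merely continuous, and such a loop exists whenever the second alternative fails. So the perturbation, the index, the periodicity argument and the limit are not needed. We use only the area formula and textbook plane topology. The loop is found in Section~\ref{triangles}, and the theorem is proved in Section~\ref{proof}.

\section{An explicit counterexample to Conjecture~\ref{sphere}}
\label{example}

Write the points of $S^2$ other than the poles as $(\cos\theta,\sin\theta,z)/\sqrt{1+z^2}$, and put
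$$
u=\sin3\theta,\qquad v=\cos3\theta,\qquad t=z-u,\qquad g=uv+6ut+100t^2+t^3 .
$$
Let $f=\tanh g$, with $f=\pm1$ at the poles $z=\pm\infty$. This function is $C^\infty$ on $S^2$. Indeed, near the poles $g\sim z^3$, the derivatives of $g$ grow polynomially in $|z|$, and $\tanh$ tends to $\pm1$ exponentially fast with all derivatives.

Put $e(s)=(\cos s,\sin s,0)$. We claim that \emph{for all sufficiently small $\alpha,\beta>0$ the function $f$ is not constant on any rotated copy of $\{e(-\beta),e(0),e(\alpha),e(\pi)\}$.}

Otherwise, let $\alpha,\beta\to0$ along a sequence for which such copies exist and the rotations converge. By Rolle's theorem, we obtain a point $y$ with $f(y)=f(-y)$, and a great circle through $y$ along which the first two derivatives of $f$ vanish at $y$. The point $y$ is not a pole, so the same holds for $g$, in any regular parameter on the circle. The functions $u,v,t$ are odd on $S^2$. Hence $0=g(y)-g(-y)=2t(y)^3$, that is, $t(y)=0$.

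Along a meridian we have $\partial^2g/\partial z^2=200\neq0$ at $y$. Any other great circle is a graph $z=z(\theta)$ with $z''=-z$, so $t''=8u-t$ on it. Denoting $t'$ by $\tau$, we find at $y$
$$
g'=3v^2-3u^2+6u\tau,\qquad g''=-36uv+36v\tau+48u^2+200\tau^2,
$$
and therefore
$$
g''+8g'=18(u-v)^2+6(u+4\tau)^2+6(v+3\tau)^2+50\tau^2 .
$$
This vanishes only for $\tau=u=v=0$, while $u^2+v^2=1$. The claim is proved.

\section{The set of inscribed triangles}
\label{triangles}

We turn to Theorem~\ref{main}. Use a complex coordinate in which $a=0$ and $b=1$; then $c$ is not real. The similarity taking $a,b$ to $x,y$ takes $c$ and $d$ to
$$
\varphi(x,y)=(1-c)x+cy,\qquad \psi(x,y)=(1-d)x+dy .
$$
In terms of $p=(1-c)x$ and $q=cy$ this reads
\begin{equation}
\label{pq}
\varphi=p+q,\qquad \psi=\lambda(p+kq),\qquad\text{where}\quad \lambda=\frac{1-d}{1-c},\quad k=\frac{d(1-c)}{c(1-d)} .
\end{equation}
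The number $k$ is a cross-ratio of four concyclic points, so \emph{$k$ is real}.

Consider $\varphi$ and $\psi$ on the torus $T=C\times C$ with diagonal $\Delta$. The similarities taking $a,b,c$ into $C$ form the set
$$
Z=\{(x,y)\in T\setminus\Delta:\ \varphi(x,y)\in C\},
$$
whose points we call triangles. The first alternative says that $\psi(Z)$ meets $C$, and the second one says that $\psi$ is not injective on $Z$.

The set $T\setminus\Delta$ is an open annulus. Near one of its ends $y$ is slightly ahead of $x$ on $C$, and near the other it is slightly behind. Since $\varphi-x=c(y-x)$ and $c$ is not real, $\varphi$ lies strictly inside $C$ near one end and strictly outside near the other. Thus $Z$ is compact and separates the two ends.

\begin{lem}
\label{loop}
If $\psi$ is injective on $Z$, then some simple closed curve $Y\subset Z$ separates the ends of $T\setminus\Delta$.
\end{lem}

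We use two classical facts; a continuum is a compact connected metric space.
\begin{enumerate}
\item[(A)] If a compact subset of the sphere separates two points, then so does one of its components~\cite[Ch.~V, \S14]{new}. If this component is locally connected, then it contains a simple closed curve separating the two points~\cite[\S61.II]{kur}.
\item[(B)] A continuum that is not locally connected contains pairwise disjoint continua $L_1,L_2,\ldots$ that converge in the Hausdorff metric to a continuum $L$ with more than one point~\cite[Ch.~I, \S12]{why}.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{loop}]
Adding a point at each end turns the annulus into a sphere. If the lemma fails, then by (A) and (B) the set $Z$ contains continua $L_n\to L$ as in (B).

Call a point of $C$ \emph{ordinary} if the curvature either is nonzero at it or vanishes on a neighborhood of it. The remaining points form a closed nowhere dense subset of $C$. A triangle is determined by any two of its vertices, so the triangles with two non-ordinary vertices form a union of three compact totally disconnected sets. Such a union is totally disconnected and cannot contain $L$. Hence some $\zeta\in L$ has two ordinary vertices. Permuting $a,b,c$ changes neither the space of similarities $Z$ nor the map $\psi$ on it, so we may assume that these vertices are $x$ and $y$.

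After a rotation of $C$, the curves $(1-c)C$, $cC$, $C$ are graphs of $C^2$ functions $f_1,f_2,f_3$ near the points $p(\zeta),q(\zeta),\varphi(\zeta)$ respectively. Write $p=s+if_1(s)$ and $q=t+if_2(t)$. Then $(s,t)$ are coordinates on $T$ near $\zeta$, and $Z$ is the zero set of
$$
F(s,t)=f_1(s)+f_2(t)-f_3(s+t).
$$

We claim that, in a small disk around $\zeta$, all lines of a certain direction meet $Z$ at most twice. If the first or the second derivative of $F$ at $\zeta$ is nonzero in some direction, this is Rolle's theorem. Otherwise the quantities
$$
f_1'-f_2'=F_s-F_t,\qquad f_1''=F_{ss}-F_{st},\qquad f_2''=F_{tt}-F_{st}
$$
vanish at $\zeta$. Since the vertices $x$ and $y$ of $\zeta$ are ordinary, $f_1$ and $f_2$ are then locally affine with the same slope. By~\eqref{pq}, $\psi$ is constant on each line $s+kt=\mathrm{const}$ in the disk, and the claim follows from injectivity.

Take a short segment of this direction, centered at $\zeta$, with endpoints outside $Z$. Thicken it to a rectangle whose short sides miss $Z$, small enough not to contain $L$. The boundary of this rectangle has at most four points in $Z$. But every $L_n$ with large $n$ has points both inside and outside the rectangle, and so meets its boundary. This is impossible, since the $L_n$ are disjoint.
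\end{proof}

\section{The proof of the theorem}
\label{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume that both alternatives fail, and take $Y$ from Lemma~\ref{loop}. Then $\Gamma=\psi(Y)$ is a simple closed curve disjoint from $C$.

Orient $C$ and $\Delta$ counterclockwise. With a suitable orientation, $Y$ is homotopic in $T\setminus\Delta$ to the motion of a short chord once around $C$. So along $Y$ the point $x$ goes once around $C$, and the vector $y-x$ makes one full turn, as the tangent does. The point $\varphi$ also goes once around $C$, because it stays on $C$ and never meets $x$.

Let $U\subset T$ be the annulus with oriented boundary $Y-\Delta$. Recall the area formula~\cite[\S3.3]{eg}: for a $C^1$ map $\chi:T\to\mathbb C$ with Jacobian $J_\chi$ and a Borel set $E\subset T$, the integral $\int_E|J_\chi|$ is the area of $\chi(E)$ counted with multiplicity. For a regular value $\xi\notin\chi(\partial U)$, the number of preimages in $U$, counted with the sign of $J_\chi$, is the winding number $w$ of $\chi|_{\partial U}$ around $\xi$. Therefore
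\begin{equation}
\label{area}
\int_U J_\chi=\int_{\mathbb C}\bigl(w(\chi|_Y,\xi)-w(\chi|_\Delta,\xi)\bigr)\,dA(\xi)
\end{equation}
whenever $\chi(\partial U)$ has measure zero. No smoothness of $Y$ is required here.

Since $\varphi(x,x)=x$, both $\varphi|_Y$ and $\varphi|_\Delta$ go once around $C$, and~\eqref{area} gives $\int_UJ_\varphi=0$. Let $\dot p,\dot q$ be the derivatives of $p,q$ along the two factors of $T$. Since $k$ is real, \eqref{pq} gives
$$
J_\psi=|\lambda|^2\det(\dot p,k\dot q)=k|\lambda|^2J_\varphi .
$$
The inclusion $\varphi(Y)\subset C$ implies $\int_Y|J_\varphi|=0$. Hence $\int_Y|J_\psi|=0$, and $\Gamma$ has measure zero. Applying~\eqref{area} to $\psi$, for which $\psi(x,x)=x$ as well, we obtain
$$
0=\int_UJ_\psi=\pm S_\Gamma-S_C,
$$
where $S_\Gamma$ and $S_C$ are the areas enclosed by $\Gamma$ and $C$.

Thus the disjoint curves $\Gamma$ and $C$ enclose equal areas, so each of them lies outside the other. Contracting the loop $x|_Y$ to a point within the region bounded by $C$, we see that the vector $\psi-x$ has zero total rotation along $Y$. But $\psi-x=d\cdot(y-x)$ makes one full turn, a contradiction.
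\end{proof}

\end{document}
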